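\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sph{{\mathbb S}}

\begin{document}

\title[LS-category and skeleta of the classifying map]
{On the Lusternik-Schnirelmann category and\\ the skeleta of the classifying map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inequality
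$$\cat X\le\frac{\dim X+\kappa(X)}{2},$$
where $\kappa(X)$ is the least $k$ such that some classifying map
$X\to B\pi_1(X)$ takes the $d$-skeleton to the $\lfloor (d+k)/2\rfloor$-skeleton
for all $d$. The constant is optimal for every finite-dimensional $X$: it is the
maximum of $2\cat Z-\dim Z$ over all $Z\to X$ inducing an isomorphism on $\pi_1$.
If the $(k+1)$-st power of the Berstein class vanishes, $k\ge1$, we obtain
$$\cat X\le\frac{k+1}{k+3}\,(\dim X+5),$$
and we show that for $k\ge 10$ the coefficient cannot be lowered to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Rudyak conjectured that the inequality $\cat X\le\frac12\dim X$ for simply
connected complexes remains asymptotically true for closed manifolds with free
fundamental group. Dranishnikov \cite{Dr1} confirmed this by proving that
$$\cat X\le\cd(\pi)+\left\lceil\frac{\dim X-1}{2}\right\rceil$$
when $\pi=\pi_1(X)$ has cohomological dimension at most $2$. He removed the
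restriction on $\pi$ in \cite{Dr2}; see also \cite{OS}. The strongest bound of
this kind known to us is his later inequality \cite{Dr3}
\begin{equation}\label{old}
\cat X\le\frac{\dim X+\cat(u_X)}{2}\le\frac{\dim X+\cd(\pi)}{2},
\end{equation}
where $u_X:X\to B\pi$ classifies the universal covering.

Here we replace $\cat(u_X)$ in \eqref{old} by an invariant
$\kappa(X)\le\cat(u_X)$, which measures how far $u_X$ is from halving the
dimensions of all skeleta. It can often be estimated from a skeleton of low
dimension:
\begin{equation}\label{new}
\cat\big(u_X|_{X^{(2k+1)}}\big)\le k
\quad\Longrightarrow\quad
\cat X\le\frac{\dim X+k}{2}.
\end{equation}
The gain over \eqref{old} can be proportional to the dimension. We give
$n$-complexes for which \eqref{new} yields the exact value $(n+3)/2$, whereas the
first bound in \eqref{old} exceeds $3n/5-1$. We also prove that $\kappa(X)$ is
exactly the best constant: for every finite-dimensional $X$,
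$$\kappa(X)=\max\{2\cat Z-\dim Z\mid Z\to X\text{ is an isomorphism on }\pi_1\}.$$

One would like a purely cohomological hypothesis instead. The natural weakening of
$\cd(\pi)\le k$ is that $u_X$ vanish in cohomology above degree $k$ with all
coefficients. This means $\mathfrak b^{k+1}=0$ for the Berstein class $\mathfrak b$.
Let $g_k(n)$ be the maximal category of a closed $n$-manifold with this property.
For $k\ge3$ we show that
\begin{equation}\label{rate}
1-\frac4{k-1}\le\liminf_{n\to\infty}\frac{g_k(n)}n
\le\limsup_{n\to\infty}\frac{g_k(n)}n\le1-\frac2{k+3}.
\end{equation}
So the cohomological form of Rudyak's conjecture is false for $k\ge10$, and the
true coefficient differs from $1$ by an amount of order $1/k$. We do not determine
its exact value. Maps of finite cohomological dimension and infinite category
were known before, see \cite{Ku}. For $B\Z_4\to B\Z_2$ the category on the
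$n$-skeleton is $n/2+O(1)$ by Stolz's theorem \cite{St}, which is still within
Rudyak's rate.

Section 2 introduces compressions of the classifying map, and Section 3 derives
upper bounds from them. Section 4 gives a stable criterion for compression and
proves optimality. Section 5 deals with the Berstein class.

\section{Compressions of the classifying map}

By a complex we mean a connected CW complex; subcomplexes may be disconnected or
empty. Products and joins carry the CW topology. For a map $f$, the inequality
$\cat f\le k$ means that the domain is covered by $k+1$ open sets on which $f$ is
null-homotopic, and $\cat X=\cat(1_X)$.

We write $\pi=\pi_1(X)$, $B=B\pi$ and $u=u_X$, and we let $E$ be the universal
covering of $B$. Classifying maps correspond to equivariant maps
$\tilde u:\tilde X\to E$, and any two of these are equivariantly homotopic. Put
$$c_m(X)=\cat\big(u|_{X^{(m)}}\big).$$
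It is known that $c_m(X)\le k$ if and only if $u|_{X^{(m)}}$ deforms into
$B^{(k)}$, and likewise for $u$ itself (see \cite[Section 2]{Dr3}).

\begin{definition}
Let $\varphi:\N\to\N$ be nondecreasing, $\N=\{0,1,\dots\}$. A complex $X$ is
{\em $\varphi$-compressible} if $u$ is homotopic to a map that takes $X^{(d)}$ into
$B^{(\varphi(d))}$ for all $d$. We denote by $\kappa(X)$ the least $k\in\N$, or
$\infty$, for which this holds with $\varphi(d)=\lfloor(d+k)/2\rfloor$.
\end{definition}

By cellular approximation these notions, as well as $c_m(X)$, depend only on the
homotopy type of $X$.

\begin{prop}\label{basic}
{\rm(a)} If $X$ is $\varphi$-compressible and $f:Z\to X$ is injective on $\pi_1$,
then $Z$ is $\varphi$-compressible. In particular, $\kappa(Z)\le\kappa(X)$.

{\rm(b)} $\kappa(X)\le\cat(u)$.
\end{prop}
\begin{proof}
(a) Make $f$ cellular and lift $uf$ to the covering of $B$ with fundamental group
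$\pi_1(Z)$.

(b) If $\cat(u)=k$, take $u$ to be a cellular map to $B^{(k)}$ and use
$\min\{d,k\}\le(d+k)/2$.
\end{proof}

A compression of one skeleton repeats periodically. This is a filtered analog of
the superadditivity of categorical sequences \cite{NSS}.

\begin{prop}\label{periodic}
If $c_m(X)\le k$, then $X$ is $\varphi$-compressible for
$$\varphi\big(q(m+1)+t\big)=q(k+1)+\min\{t,k\},\qquad q\ge0,\quad 0\le t\le m.$$
In particular, $c_{2k+1}(X)\le k$ implies $\kappa(X)\le k$.
\end{prop}
\begin{proof}
We may assume that $X$ is simplicial. Let $L_q$ be the subcomplex of the
barycentric subdivision of $\tilde X$ spanned by the barycenters of the simplices
of dimensions $q(m+1),\dots,q(m+1)+m$. It is a free $\pi$-complex of dimension at
most $m$. The subdivision is an invariant subcomplex of the join
$L_0*L_1*\cdots$, and
$$\tilde X^{(q(m+1)+t)}\subset L_0*\dots*L_{q-1}*L_q^{(t)}.$$

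The inclusion $L_q\to\tilde X$ deforms equivariantly into $\tilde X^{(m)}$. Hence
there is an equivariant cellular map $L_q\to E^{(k)}$. The join of these maps
takes $\tilde X^{(d)}$ into the $\varphi(d)$-skeleton of the free $\pi$-complex
$E^{(k)}*E^{(k)}*\cdots$. Compose it with an equivariant cellular map of this
complex to $E$.

For $m=2k+1$ we have $2\varphi(d)\le d+k$, which gives the last statement.
\end{proof}

\section{Compression theorems for $\cat$}

As in \cite{Dr1,Dr3}, we factor the identity of $X$ through the Borel
construction, and as in \cite{OS,Dr3} we use complements of skeleta. The new step
is to make the diagonal cellular {\em before} applying the classifying map.

\begin{theorem}\label{main}
Let $X$ be a $\varphi$-compressible $n$-dimensional complex whose universal
covering is $r$-connected, $r\ge1$. Then
$$\cat X\le\max_{0\le d\le n}
\left(\varphi(d)+\left\lfloor\frac{n-d}{r+1}\right\rfloor\right).$$
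\end{theorem}
\begin{proof}
Denote the maximum by $N$. We may assume that $X$ is simplicial and that
$\tilde u(\tilde X^{(d)})\subset E^{(\varphi(d))}$ for all $d$. Let
$K=E\times_\pi\tilde X$, with the projection $p:K\to X$. The cells of $K$ are the
orbits of the product cells $e\times\sigma$. Let $K_l$ be the subcomplex formed by
those with
$$\dim e+\left\lfloor\frac{\dim\sigma}{r+1}\right\rfloor\le l.$$

The diagonal $X\to\tilde X\times_\pi\tilde X$ deforms into the $n$-skeleton
$\bigcup_d\tilde X^{(d)}\times_\pi\tilde X^{(n-d)}$. Composing with
$\tilde u\times_\pi1$, we get a map
$$s:X\to\bigcup_{d=0}^nE^{(\varphi(d))}\times_\pi\tilde X^{(n-d)}\subset K_N$$
with $ps\simeq1_X$. So it suffices to prove that $\cat(p|_{K_l})\le l$ for all $l$.

Let $F_j=\tilde X^{(j(r+1)+r)}$ and $F_{-1}=\emptyset$. The set
$F_j\setminus F_{j-1}$ deformation retracts to the complex spanned by the
barycenters of its open simplices. That complex has dimension at most $r$. Hence
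$F_j\setminus F_{j-1}$ is contractible in $\tilde X$.

The bundle $K\to B$ is trivial over each open cell $e$. The set
$K_l\setminus K_{l-1}$ is the disjoint union of the pieces
$e\times(F_j\setminus F_{j-1})$, where $e$ runs over the open cells of $B$ and
$j=l-\dim e\ge0$. Any union of pieces together with $K_{l-1}$ is a subcomplex, so
the pieces are open in $K_l$. On each piece $p$ factors through the inclusion
$F_j\setminus F_{j-1}\to\tilde X$. Since $X$ is connected, $p$ is null-homotopic on
$K_l\setminus K_{l-1}$.

Thus $\cat(p|_{K_0})=0$. Since $K_{l-1}$ is a deformation retract of an open
neighborhood in $K_l$, we also get $\cat(p|_{K_l})\le\cat(p|_{K_{l-1}})+1$.
\end{proof}

Taking $r=1$, we obtain the following.

\begin{cor}\label{kappa}
For every complex $X$,
$$\cat X\le\frac{\dim X+\kappa(X)}2.$$
\end{cor}

By Proposition \ref{basic} this contains \eqref{old}. By homotopy invariance,
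$\dim X$ can be replaced here and below by the homotopical dimension. The next
statement is \eqref{new} when $r=1$. It is proved in \cite{Dr3} under the stronger
assumption $\cat(u)\le k$.

\begin{cor}\label{skeletal}
If $\tilde X$ is $r$-connected and $c_m(X)\le k$ for $m=(r+1)(k+1)-1$, then
$$\cat X\le\frac{\dim X+rk}{r+1}.$$
\end{cor}
\begin{proof}
Since $(r+1)\min\{t,k\}\le t+rk$, the function of Proposition \ref{periodic}
satisfies $(r+1)\varphi(d)\le d+rk$.
\end{proof}

Any growth of category faster than $n/2$ is entirely due to the classifying map.

\begin{cor}
For every complex $X$ the limit $\rho=\lim c_n(X)/n$ exists, and
$$\rho\le\liminf_{n\to\infty}\frac{\cat X^{(n)}}n
\le\limsup_{n\to\infty}\frac{\cat X^{(n)}}n\le\max\left\{\rho,\frac12\right\}.$$
\end{cor}
\begin{proof}
Let $\lambda_m=(c_m(X)+1)/(m+1)$. By Proposition \ref{periodic}, $X$ is
$\varphi$-compressible with $\varphi(d)\le\lambda_md+m$. Since
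$c_n(X)\le\varphi(n)$, the ratio $c_n(X)/n$ tends to $\inf_m\lambda_m$. For
$n\ge2$, Theorem \ref{main} gives
$c_n(X)\le\cat X^{(n)}\le\max\{\lambda_m,\frac12\}\,n+m$.
\end{proof}

Here \eqref{old} gives only the upper bound $(1+\rho)/2$.

\begin{example}
Let $L^n_q$ be the $n$-skeleton of the infinite lens space $B\Z_q$. Attach a
$2$-cell to $B\Z_{25}$ killing the subgroup of order $5$, and call the result $Y$.
Then $\pi_1(Y)=\Z_5$. For $n=2m-1\ge3$ put
$$X=Y^{(n)}\vee(T^3\times\C P^{m-2}).$$

The homotopy fiber of $L^3_5\to B\Z_5$ is $S^3$. The first obstruction to deforming
$u_Y$ into $L^3_5$ is the Euler class in $H^4(Y;\Z)=H^4(B\Z_{25};\Z)=\Z_{25}$. It
equals $(5x)^2=0$, where $x$ generates $H^2(B\Z_{25};\Z)$. The next three
obstructions lie in $H^5(Y;\Z_2)$, $H^6(Y;\Z_2)$ and $H^7(Y;\Z_{12})$, which are
zero. Hence $c_7(X)\le3$. Corollary \ref{skeletal} and the cup-length of
$T^3\times\C P^{m-2}$ give
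$$\cat X=\frac{n+3}2.$$

We bound $\cat(u_X)$ from below by K-theory, following the method of \cite{Vi}. If
$\cat(u_X)\le2l-1$, then $L^n_{25}\to B\Z_5$ deforms into $L_5^{2l-1}$. Therefore
$(\eta^5-1)^l=0$ in
$$K(L^n_{25})=\Z[\eta]/\big(\eta^{25}-1,(\eta-1)^m\big).$$
Send $\eta$ to a primitive $25$-th root of unity $\zeta$. In $\Z[\zeta]$ the
element $\zeta^5-1$ is a unit times $(\zeta-1)^5$, so $5l\ge m$. Thus
$\cat(u_X)>n/5-2$, and the first bound in \eqref{old} exceeds $3n/5-1$. The second
one is infinite.
\end{example}

\section{Stable compressions and optimality}

Let $T$ be a spectrum with a $\pi$-action, regarded as a local system of spectra on
$X$. For a subcomplex $A\subset X$ with preimage $\tilde A\subset\tilde X$, let
$\Gamma(A;T)$ be the spectrum of sections over $A$, that is, of equivariant maps
$\Sigma^\infty\tilde A_+\to T$. A spectrum is {\em $c$-connective} if its homotopy
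groups vanish below degree $c$. If $T$ is $c$-connective and $\dim A\le d$, then
$\Gamma(A;T)$ is $(c-d)$-connective.

Put $T_i=\Sigma^\infty(E/E^{(i-1)})$. The map $\tilde u$ defines a section $e_i$ of
$T_i$, and the projection $\iota:T_i\to T_{i+1}$ takes $e_i$ to $e_{i+1}$. The
following is a filtered form of the principle that the stable Euler class is the
only obstruction in the stable range (see \cite{KW}).

\begin{lemma}\label{stable}
Let $A_2\subset A_3\subset\cdots$ be a finite or infinite sequence of subcomplexes
with union $X$ and with $\dim A_i\le2i-3$. Suppose that there are null-homotopies
$h_i$ of $e_i|_{A_i}$ such that $\iota h_i$ and $h_{i+1}|_{A_i}$ are homotopic
relative to their ends. Then $u$ is homotopic to a map taking $A_i$ into
$B^{(i-1)}$ for all $i\ge2$.
\end{lemma}
\begin{proof}
Let $\Phi_i$ be the homotopy fiber of $E\to\Omega^\infty T_i$. Constant paths define
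equivariant maps $E^{(i-1)}\to\Phi_i$, compatible as $i$ grows. Since $E$ is
contractible, this map is nonequivariantly the stabilization
$E^{(i-1)}\to\Omega^\infty\Sigma^\infty E^{(i-1)}$. As $E^{(i-1)}$ is
$(i-2)$-connected, the map is $(2i-3)$-connected by Freudenthal's theorem.

The pair $(\tilde u,h_i)$ is an equivariant map $\tilde A_i\to\Phi_i$. Starting with
$A_1=\emptyset$, we construct equivariant maps $v_i:\tilde A_i\to E^{(i-1)}$ that
extend each other and lift $(\tilde u,h_i)$ up to equivariant homotopy. Given $v_i$,
the hypothesis shows that the composition $\tilde A_i\to E^{(i)}\to\Phi_{i+1}$ is
homotopic to the restriction of $(\tilde u,h_{i+1})$. The complex $\tilde A_{i+1}$
is obtained from $\tilde A_i$ by attaching free orbits of cells of dimension at most
$2(i+1)-3$. So both $v_i$ and this homotopy extend. The union of the $v_i$ is the
required equivariant map $\tilde X\to E$.
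\end{proof}

\begin{theorem}\label{optimal}
For every finite-dimensional complex $X$,
$$\kappa(X)=\max_Z\,(2\cat Z-\dim Z),$$
where $Z$ runs over the finite-dimensional complexes that admit a map to $X$
inducing an isomorphism of fundamental groups.
\end{theorem}
\begin{proof}
By Corollary \ref{kappa} and Proposition \ref{basic}, the maximum exists and is at
most $\kappa(X)$. Call it $k$. We must show that $\kappa(X)\le k$.

If $\pi$ is trivial, both numbers are $0$. If $\pi$ is nontrivial and $k\le1$, then
$\cat X^{(2)}\le1$, and hence $\pi$ is free \cite{CLOT}. Then $\kappa(X)\le1$, and a
wedge of circles shows that $k=1$. From now on $k\ge2$.

Choose $N$ with $2N-k-1\ge\max\{\dim X,2\}$, and put $A_i=X^{(2i-k-1)}$ for
$2\le i\le N$. Then $\dim A_i\le2i-3$ and $A_N=X$. Moreover, $d\le 2i-k-1$ for
$i-1=\lfloor(d+k)/2\rfloor$. So it suffices to construct null-homotopies as in
Lemma \ref{stable}.

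Give $S^2$ one vertex $*$ and one $2$-cell. Let $S_j\subset(S^2)^N$ be the product
of the first $j$ factors, and let
$$Z=\bigcup_{j=0}^{N-2}A_{N-j}\times S_j\subset X\times(S^2)^N.$$
The projection $Z\to X$ is an isomorphism on $\pi_1$, and $\dim Z\le2N-k-1$. Hence
$\cat Z\le N-1$. Fix a disk $O\subset S^2$ centered at $*$, and let
$z:S^2\to O/\partial O=S^2$ be the collapse. Let $u_0:Z\to B$ be the projection to
$X$ followed by $u$. For $1\le a\le N$ let $y_{a,0}:Z\to S^2$ be the projection to
the $a$-th sphere followed by $z$.

{\em Step 1. There are homotopies $u_t$ and $y_{a,t}$ such that $u_1(x)\in
B^{(N-1-j)}$ whenever $y_{1,1}(x),\dots,y_{j,1}(x)$ all differ from the base point.}

This is a form of the product filtration of Ganea spaces (cf.\ \cite{Iw}). Let
$G_0=\pi$, and for $a\ge1$ let $G_a$ be a topological group with $BG_a\simeq S^2$.
Our $N+1$ maps correspond to principal $G_a$-bundles. All of them are trivial over
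the members of an open cover of $Z$ by $N$ sets contractible in $Z$. Let
$\tau:Z\to\Delta$ be a subordinate partition of unity, where $\Delta$ is the
$(N-1)$-simplex. Choose a cellular approximation
$$(\delta_0,\dots,\delta_N):\Delta\to\Delta\times\dots\times\Delta$$
of the diagonal that takes each face $\sigma$ into $\sigma\times\dots\times\sigma$.
If $d_a(x)+1$ is the number of nonzero coordinates of $\delta_a\tau(x)$, then
$\sum_ad_a(x)\le N-1$.

Each $\delta_a\tau$ is a partition of unity subordinate to the same cover. Use it to
classify the $a$-th bundle by a map to Milnor's space $(G_a*\dots*G_a)/G_a$, with $N$
factors. For $a=0$ the point $x$ goes to the $d_0(x)$-skeleton of this space, which
we map cellularly to $B$. For $a\ge1$ the points with $d_a(x)=0$ go to a finite set,
which we may send to the base point of $S^2$. The resulting maps $u_1$ and $y_{a,1}$
have the stated property.

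{\em Step 2. The null-homotopies.} For $0\le j\le N-2$ consider the equivariant
homotopy
$$H_j(t)=\tilde u_t\wedge y_{1,t}\wedge\dots\wedge y_{j,t}:
\tilde Z\to(E/E^{(N-j-1)})\wedge S^{2j}.$$
By Step 1, $H_j(1)$ is constant at the base point. Fix a stable map
$\theta:S^2\to S^2_+$ and a homotopy $z\theta\simeq1$. Restrict $H_j$ to
$\tilde A_{N-j}\times S_j$, precompose with $\theta^{\wedge j}$, and desuspend $2j$
times. Together with the fixed homotopy in each factor, this gives a null-homotopy
$h_{N-j}$ of $e_{N-j}$ over $A_{N-j}$.

{\em Step 3. Compatibility.} Let $j<N-2$. On
$\tilde A_{N-j-1}\times S_j\times S^2$, with coordinates $(x,v,w)$, we have
$\iota H_{j+1}(t)=H_j(t)\wedge y_{j+1,t}$. The family $H_j(t)\wedge y_{j+1,st}$,
$0\le s\le1$, deforms this homotopy, relative to its ends, to
$$H_j(t)(x,v,w)\wedge z(w).$$
The latter is the base point unless $w$ lies in the interior of $O$. Contracting $O$
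to its center in the first factor, we deform it to
$$H_j(t)(x,v,*)\wedge z(w).$$
The ends are again fixed, since $H_j(0)$ does not depend on $w$ and $H_j(1)$ is
constant. Precomposing with $\theta^{\wedge(j+1)}$ and using $z\theta\simeq1$, we
obtain $\iota h_{N-j-1}\simeq h_{N-j}|_{A_{N-j-1}}$ relative to the ends.
\end{proof}

\section{The Lusternik-Schnirelmann category of complexes with nilpotent Berstein class}

Let $I\subset\Z\pi$ be the augmentation ideal. The {\em Berstein class}
$\mathfrak b\in H^1(X;I)$ is the image of $1$ under the connecting homomorphism of
$0\to I\to\Z\pi\to\Z\to0$. By the universality of its powers \cite{DR},
$\mathfrak b^{k+1}=0$ if and only if $u^*$ vanishes above degree $k$ for all
$\pi$-modules. The Berstein--Schwarz theorem \cite{DR} says that
$\cat X<n=\dim X$ when $\mathfrak b^n=0$. The vanishing of a fixed power gives much
more.

We denote the sphere spectrum by $\Sph$. We need the following standard consequence
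of the Adams vanishing theorem.

\begin{prop}\label{adams}
There is a tower of spectra $\dots\to P_1\to P_0=\Sph$ such that the cofiber $C_m$
of $P_{m+1}\to P_m$ is an $H\Z$-module, and $P_m$ is $a_m$-connective for
$a_m=\max\{0,2m-3\}$.
\end{prop}
\begin{proof}
Let $P_1$ be the fiber of $\Sph\to H\Z$. Its homotopy groups are finite, so it is the
wedge of its $p$-localizations. Let $P_m$ be the wedge over $p$ of the $(m-1)$-st
stages of their minimal mod $p$ Adams resolutions. The cofibers are wedges of
Eilenberg--MacLane spectra.

Over the mod $p$ Steenrod algebra, $\Ext^{s,t}(H^*H\Z,\Z_p)$ is exactly the part
$t=s$ of $\Ext^{s,t}(\Z_p,\Z_p)$. Hence $\Ext^{s,t}(H^*P_1,\Z_p)$ is zero for
$t\le s$ and equals $\Ext^{s+1,t+1}(\Z_p,\Z_p)$ for $t>s$. For every prime,
$\Ext^{s,t}(\Z_p,\Z_p)=0$ when $0<t-s<2s-3$ \cite[Theorem 3.4.5]{Ra}. By minimality,
$H^*(P_m;\Z_p)$ vanishes below degree $a_m$. The Hurewicz theorem completes the proof.
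\end{proof}

\begin{theorem}\label{berstein}
If $\mathfrak b^{k+1}=0$ for a complex $X$ and some $k\ge1$, then
$$\cat X\le\frac{k+1}{k+3}\,(\dim X+5).$$
\end{theorem}
\begin{proof}
Let $T$ be the cofiber of $\Sigma^\infty\pi_+\to\Sph$, and let $e$ be the section
given by $\Sph\to T$. The spectrum $T$ is a wedge of circles with $H_1(T)=I$, and the
Hurewicz image of $e^i$ in
$$\pi_0\Gamma(X;H\Z\wedge T^{\wedge i})=H^i(X;I^{\otimes i})$$
is $\pm\mathfrak b^i$. Furthermore, $T^{\wedge i}$ is the cofiber of
$\Sigma^\infty(\pi^{*i})_+\to\Sph$, where $\pi^{*i}$ is the $i$-fold join, and
multiplication by $e$ is induced by $\pi^{*i}\subset\pi^{*(i+1)}$. Since
$\dim\pi^{*i}=i-1$, an equivariant cellular map $\bigcup_i\pi^{*i}\to E$ induces a map
of towers $T^{\wedge i}\to T_i$ taking $e^i$ to $e_i$. So in Lemma \ref{stable} it is
enough to have compatible null-homotopies of the $e^i$.

Put $m(i)=\lfloor i/(k+1)\rfloor$. We construct sections $x_i$ of
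$P_{m(i)}\wedge T^{\wedge i}$ over $X$, with $x_0=1$, together with homotopies from
the image of $x_{i+1}$ in $P_{m(i)}\wedge T^{\wedge(i+1)}$ to $x_ie$. If
$m(i+1)=m(i)$, take $x_{i+1}=x_ie$. Otherwise $x_ie=x_{m(k+1)}e^{k+1}$ with $m=m(i)$,
where the subscript is the product of $m$ and $k+1$. Since $C_m$ is an $H\Z$-module,
the image of this section in $C_m\wedge T^{\wedge(i+1)}$ is a multiple of
$\mathfrak b^{k+1}=0$. Hence $x_ie$ lifts to $P_{m+1}\wedge T^{\wedge(i+1)}$, and we
let $x_{i+1}$ be a lift.

Let $d_i=i+a_{m(i)}$ and $A_i=X^{(d_i-1)}$. Since $2m(i)\le i$, we have
$\dim A_i\le2i-3$ for $i\ge2$. The spectrum
$\Gamma(A_i;P_{m(i)}\wedge T^{\wedge i})$ is $1$-connective, so $x_i|_{A_i}$ has a
null-homotopy $h'_i$. The spectrum $\Gamma(A_i;P_{m(i)}\wedge T^{\wedge(i+1)})$ is
$2$-connective. So the two null-homotopies of $x_ie|_{A_i}$ obtained from $h'_i$ and
from $h'_{i+1}$ are homotopic relative to the ends. Project to $P_0=\Sph$, and
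identify the image of $x_i$ with $e^i$ by concatenating the homotopies chosen above.
This gives compatible null-homotopies of the $e^i|_{A_i}$.

By Lemma \ref{stable}, $X$ is $\varphi$-compressible, where $\varphi(0)=1$ and
$\varphi(d)=\max\{i\mid d_i\le d\}$ for $d\ge1$. Let $\lambda=(k+1)/(k+3)$. Then
$$d_i\ge i+\frac{2(i-k)}{k+1}-3>\frac i\lambda-5,$$
so $\varphi(d)\le\lambda(d+5)$. Since $\lambda\ge1/2$, Theorem \ref{main} gives the
result.
\end{proof}

For the lower bound we show that killing a mod $2$ class of high degree destroys
little homology.

\begin{lemma}\label{exponent}
Let $Y$ be a complex, and let $p:X\to Y$ be the homotopy fiber of a map
$\alpha:Y\to K(\Z_2,k)$, $k\ge2$. For every $0$-connective spectrum $R$ and every
$n\ge1$, the cokernel of $p_*:R_n(X)\to R_n(Y)$ is annihilated by $4^J$, where
$J=\lfloor(n-1)/(k-1)\rfloor$.
\end{lemma}
\begin{proof}
Write $D_jH=(H^{\wedge j})_{h\Sigma_j}$. We use two facts from Goodwillie calculus.
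\begin{enumerate}
\item The Taylor tower of $H\mapsto\Sigma^\infty\Omega^\infty H$ has layers $D_jH$
and converges for $1$-connective $H$ \cite{AK}. So for $c$-connective $H$, $c\ge1$,
the map to the $J$-th stage has $(J+1)c$-connective fiber.
\item Consider functors to spectra from an $\infty$-category with finite colimits and
a final object. Restriction to pointed objects commutes with Taylor towers, and it is
an equivalence on $j$-homogeneous functors for $j\ge1$
(\cite[Sections 6.1.1--6.1.2]{Lu}, after \cite{Go}).
\end{enumerate}

For a spectrum $V$ over $\Sph$, let $A(V)$ be the homotopy fiber of
$\Omega^\infty V\to\Omega^\infty\Sph$ over $1$, and put
$F(V)=\fib(\Sigma^\infty A(V)_+\to\Sph)$. Pointed objects over $\Sph$ have the form
$\Sph\vee H$, and $F(\Sph\vee H)=\Sigma^\infty\Omega^\infty H$. By (1) and (2), the
$j$-th layer of $F$ is naturally $D_j(\fib(V\to\Sph))$.

Regard $\alpha$ as a family of maps $\Sph\to\Sigma^kH\Z_2$ indexed by $y\in Y$, and
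let $V_y\to\Sph$ be their fibers. The spaces $A(V_y)$ are the fibers of $p$. So the
homotopy colimit $W$ of the $F(V_y)$ is the fiber of
$\Sigma^\infty X_+\to\Sigma^\infty Y_+$, and our cokernel embeds in $R_{n-1}(W)$.

The family $\fib(V_y\to\Sph)$ is constant, with value $H=\Sigma^{k-1}H\Z_2$, and each
single $V_y$ is equivalent over $\Sph$ to $\Sph\vee H$. Let $W_J$ be the homotopy
colimit of the $J$-th Taylor approximations. The fiber of $W\to W_J$ is
$(J+1)(k-1)$-connective, hence $n$-connective. Thus $R_{n-1}(W)$ embeds in
$R_{n-1}(W_J)$. The spectrum $W_J$ has a finite tower with layers $Y_+\wedge D_jH$,
$1\le j\le J$.

It remains to bound the exponents of the layers. Suppose that $c=2^a$ annihilates the
identity of a spectrum $G$. The formula for the extended power of a sum
\cite[Chapter II]{BMMS} gives
$$0=D_2(c\cdot1_G)=c+\binom c2\psi,$$
where $\psi$ is the transfer $D_2G\to G\wedge G$ followed by the projection. Since
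$c\psi=0$, multiplying by $2$ shows that $2c$ annihilates $D_2G$.

Let $\nu(j)$ be the $2$-adic valuation of $j$. By transfer to a Sylow $2$-subgroup of
$\Sigma_j$, the spectrum $D_jH$ is a retract of a smash product of iterates of $D_2$
applied to $H$. One factor is the $\nu(j)$-fold iterate. Since $2$ annihilates $H$,
it follows that $2^{\nu(j)+1}$ annihilates $D_jH$. Finally,
$\sum_{j=1}^J(\nu(j)+1)=J+\nu(J!)\le2J$.
\end{proof}

\begin{theorem}\label{lower}
For every $k\ge3$ and every odd $n\ge5$ there is a closed orientable $n$-manifold $M$
with $\pi_1(M)=\Z_2$ and $\mathfrak b^{k+1}=0$ such that
$$\cat M\ge\cat(u_M)\ge n-4\left\lfloor\frac{n-1}{k-1}\right\rfloor.$$
\end{theorem}
\begin{proof}
Let $w$ generate $H^1(\R P^\infty;\Z_2)$, and let $X$ be the homotopy fiber of
$w^k:\R P^\infty\to K(\Z_2,k)$. Then $\pi_1(X)=\Z_2$. Write $n=2m-1$, and let $J$ be
as in Lemma \ref{exponent}. The manifold $\R P^n$ is stably complex. By the lemma
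with $R=MU$, there are a closed stably complex manifold $M$ and a map $M\to X$ with
$$[M\to\R P^\infty]=4^J[\R P^n\to\R P^\infty]\in MU_n(\R P^\infty).$$
After surgery over $X$ on spheres of dimensions $0$ and $1$, we may assume that $M$
is connected and that $M\to X$ is an isomorphism on $\pi_1$.

For $\pi=\Z_2$ the module $I^{\otimes(k+1)}$ is infinite cyclic as a group. The class
$\mathfrak b^{k+1}$ of $\R P^\infty$ is annihilated by $2$. So it is the twisted
Bockstein of an element of $H^k(\R P^\infty;\Z_2)=\{0,w^k\}$. Hence it vanishes on $M$.

The connective K-homology group $ku_n(\R P^\infty)$ is cyclic of order $2^m$
\cite{BG}. The image of $[\R P^n]$ under $MU\to ku$ generates it, because it maps to
the nonzero element of $H_n(\R P^\infty;\Z)$. Let $l=\lceil\cat(u_M)/2\rceil$. Then
$u_M$ deforms into $\R P^{2l}$, so $4^J$ times the generator comes from
$ku_n(\R P^{2l})$. By the Atiyah--Hirzebruch spectral sequence this group has order
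at most $2^l$. Therefore $l+2J\ge m$, and $\cat(u_M)\ge2l-1\ge n-4J$.
\end{proof}

\begin{cor}
The inequalities \eqref{rate} hold for $k\ge3$. For $k\ge10$ there is no estimate
$\cat M^n\le n/2+o(n)$ for closed manifolds with $\mathfrak b^{k+1}=0$.
\end{cor}
\begin{proof}
Apply Theorems \ref{berstein} and \ref{lower}, using $M\times S^3$ in even
dimensions. For $k\ge10$ we have $1-4/(k-1)\ge5/9$.
\end{proof}

\begin{quest}
Does $g_k(n)/n$ converge, and to what limit? For which $k$ with $2\le k\le9$ is the
limit equal to $1/2$?
\end{quest}

\end{document}
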